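\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ol}{\overline}
\newcommand{\Real}{\mathrm{Re}}
\newcommand{\Imag}{\mathrm{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Kelly's interpolation theorem]{A short proof of Kelly's interpolation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelly found the non-negative bandlimited function of least integral that takes a given value at a given non-real point. We give a short proof of his theorem, including uniqueness, by observing that a minimizer has only real zeros and is therefore a square. As an application we obtain matching bounds for the cost of forcing a majorant of an interval to vanish at that point.
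\end{abstract}

\maketitle

\section{Introduction}

Let $I\subset\R$ be an interval of length $L$, where $0<L<\infty$, and let $\delta>0$. A classical construction of Selberg \cite{Sel,V} gives an entire function $C(z)$ such that
\begin{enumerate}
\item $C(x)\geq\chi_I(x)$ for all real $x$,
\item $\int_{-\infty}^{\infty}C(x)\,dx=L+\delta^{-1}$, and
\item the Fourier transform $\hat C(\xi)$ is supported in $[-\delta,\delta]$.
\end{enumerate}
Bombieri asked for a majorant of this kind that also vanishes at a prescribed point $\alpha$ of the upper half-plane (see \cite{K}). In the explicit formula of an $L$-function, such a majorant would suppress the term coming from a zero off the critical line.

Kelly \cite{K} measured the cost of the extra condition by
\[
\rho(\alpha,I,\delta)=\inf\int_{-\infty}^{\infty}\{G(x)-\chi_I(x)\}\,dx.
\]
Here $G(z)$ ranges over the entire functions, integrable on $\R$, that have properties (1) and (3) and vanish at $\alpha$. He proved the following estimates, except that his lower bound for small $\delta$ was $\delta^{-2}$.

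\begin{theorem}\label{rhoThm}
If $\Imag(\alpha)>0$, then
\[
\rho(\alpha,I,\delta)\asymp\delta^{-3}\ \text{ as }\delta\to0,
\qquad
\rho(\alpha,I,\delta)\asymp\delta^{-1}\ \text{ as }\delta\to\infty,
\]
with effective constants depending only on $\alpha$ and $I$.
\end{theorem}

Kelly's majorants are built from the solution of an auxiliary problem, which is the subject of this note.

\begin{problem}
Given $\delta>0$ and $\alpha,\beta\in\C$ with $\Imag(\alpha)>0$, call an entire function $F(z)$ \emph{admissible} if
\begin{itemize}
\item[(a)] $F$ is non-negative and integrable on $\R$,
\item[(b)] $\hat F$ is supported in $[-\delta,\delta]$, and
\item[(c)] $F(\alpha)=\beta$.
\end{itemize}
Find the infimum $\kappa(\alpha,\beta,\delta)$ of $\int_{-\infty}^{\infty}F(x)\,dx$ over the admissible functions, and find the \emph{extremal} functions, that is, those which attain it.
\end{problem}

The answer is the main theorem of \cite{K}. To state it, put $y=\Imag(\alpha)$ and
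\[
K(\omega,z)=\frac{\sin\pi\delta(z-\ol\omega)}{\pi(z-\ol\omega)},
\qquad
M=K(\alpha,\alpha)=\frac{\sinh2\pi\delta y}{2\pi y}.
\]
Note that $M>\delta=K(\ol\alpha,\alpha)$.

\begin{theorem}[Kelly]\label{mainThm}
For all $\delta>0$ and $\alpha,\beta\in\C$ with $\Imag(\alpha)>0$,
\begin{equation}\label{value}
\kappa(\alpha,\beta,\delta)=2\,\frac{M|\beta|-\delta\,\Real(\beta)}{M^2-\delta^2}.
\end{equation}
In particular,
\begin{itemize}
\item[(i)] $\kappa(\alpha,\beta,\delta)=|\beta|\,\kappa(\alpha,\beta/|\beta|,\delta)$ if $\beta\neq0$,
\item[(ii)] $\kappa(\alpha,\beta,\delta)=r^{-1}\kappa(r\alpha,\beta,\delta/r)$ if $r>0$, and
\item[(iii)] $\kappa(\alpha,\beta,\delta)=\kappa(\alpha+t,\beta,\delta)$ if $t\in\R$.
\end{itemize}
There is exactly one extremal function. It is $A(z)^2$, where
\begin{equation}\label{defA}
A(z)=cK(\alpha,z)+\ol cK(\ol\alpha,z),
\qquad
c=\frac{Mb-\delta\ol b}{M^2-\delta^2},
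\end{equation}
and $b$ is either square root of $\beta$.
\end{theorem}

\begin{remark}
This statement corrects two small slips in the arXiv version of \cite{K}, one in \textup{(ii)} and one in the extremal function when $|\beta|\neq1$. See Section \ref{remarksSec}.
\end{remark}

The proof in \cite{K}, the only earlier one known to us, has two parts. First, \emph{every} admissible function is factored as $U(z)\ol{U(\ol z)}$, with $U$ in a Paley--Wiener space. This is a form of Krein's factorization theorem (see \cite{A}), and it is obtained there by reflecting zeros with a sequence of Blaschke products, passing to a weak limit, and extracting a square root. Condition (c) then becomes the quadratic constraint $U(\alpha)\ol{U(\ol\alpha)}=\beta$, and the second part solves the resulting non-convex problem in an abstract inner product space. The same two-part scheme has since been used for the related two-delta problems \cite{CCLM,CCM}.

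We need neither part, because we look only at a minimizer. If it had a non-real zero, a single rational factor would lower it on the whole real line without changing its value at $\alpha$. So it is the square of a function $V(z)$ that is real on $\R$. Condition (c) is now the \emph{linear} constraint $V(\alpha)=b$, and the Pythagorean theorem gives the minimum and the uniqueness together.

The idea of removing a pair of non-real zeros from an extremal function is not new. We adapt it from Brevig, Chirre, Ortega-Cerd\`a and Seip \cite[\S3.1]{BCOS}, who follow H\"ormander and Bernhardsson \cite{HB} and treat evaluation at a real point without a positivity constraint. Our contribution is to notice that this device makes Kelly's problem linear.

For Theorem \ref{rhoThm}, the upper bounds come from Kelly's construction. The improved lower bound comes from dividing out the zeros at $\alpha$ and $\ol\alpha$. Littmann and Spanier \cite{LS} used this division to solve the analogous problem for a half-line with $\alpha$ purely imaginary, and the order $\delta^{-3}$ already appears in their result.

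\subsection{Organization of paper}
Section \ref{backSec} recalls the Paley--Wiener theorem. Theorem \ref{mainThm} is proved in Section \ref{mainSec}, and its application, Theorem \ref{rhoThm}, in Section \ref{rhoSec}. The last section compares our formulas with those of \cite{K}.

\section{Background}\label{backSec}

We write $\hat f(\xi)=\int_{-\infty}^{\infty}f(x)e^{-2\pi ix\xi}\,dx$. Norms and $L^p$ spaces refer to the real line, and an entire function is \emph{real entire} if it is real there. For $\sigma>0$, let $\B_\sigma$ be the space of entire functions satisfying
\[
|f(z)|\ll_f e^{2\pi\sigma|\Imag(z)|}\qquad(z\in\C).
\]
We use the following textbook result \cite[Theorem 19.3]{R}.

\begin{theorem}[Paley--Wiener]
If $f\in L^2$ is entire and $|f(z)|\ll e^{2\pi\sigma|z|}$, then $\hat f$ vanishes almost everywhere outside $[-\sigma,\sigma]$, and $f(z)=\int_{-\sigma}^{\sigma}\hat f(\xi)e^{2\pi iz\xi}\,d\xi$ for all $z\in\C$.
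\end{theorem}

If $F\in L^1$ is entire and $\hat F$ is supported in $[-\delta,\delta]$, then Fourier inversion gives
\begin{equation}\label{growth}
|F(z)|=\left|\int_{-\delta}^{\delta}\hat F(\xi)e^{2\pi iz\xi}\,d\xi\right|
\leq2\delta\|F\|_1e^{2\pi\delta|\Imag(z)|}.
\end{equation}
Conversely, a function in $\B_\delta\cap L^1$ is bounded on $\R$, so it lies in $L^2$ and the Paley--Wiener theorem applies. Thus, \emph{for integrable entire functions, condition \textup{(b)} is equivalent to $F\in\B_\delta$.}

The kernel $K(\alpha,z)=\int_{-\delta/2}^{\delta/2}e^{2\pi i(z-\ol\alpha)\xi}\,d\xi$ belongs to $\B_{\delta/2}\cap L^2$. The theorems of Paley--Wiener and Plancherel give the reproducing formula
\begin{equation}\label{repro}
V(\alpha)=\int_{-\infty}^{\infty}V(x)\ol{K(\alpha,x)}\,dx
\qquad(V\in\B_{\delta/2}\cap L^2).
\end{equation}

\section{Extremal functions are squares \\ Proof of Theorem \ref{mainThm}}\label{mainSec}

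Fix $b$ with $b^2=\beta$, and let $m$ denote the right-hand side of \eqref{value}. Let $\mathcal V$ be the set of real entire functions $V\in\B_{\delta/2}\cap L^2$ with $V(\alpha)=b$. The square of any such function is admissible. There are two things to do:
\begin{enumerate}
\item find the least integral among these squares (Lemma \ref{pyth}), and
\item show that extremal functions exist and are all of this form (Proposition \ref{square}).
\end{enumerate}

\begin{lemma}\label{pyth}
The function $A(z)$ in \eqref{defA} belongs to $\mathcal V$, and every $V\in\mathcal V$ satisfies
\[
\|V\|_2^2=m+\|V-A\|_2^2.
\]
\end{lemma}

\begin{proof}
We have $A(x)=2\,\Real\big(\ol c\,\ol{K(\alpha,x)}\big)$ for real $x$, and $A(\alpha)=cM+\ol c\delta=b$. Hence $A\in\mathcal V$. For any $V\in\mathcal V$, formula \eqref{repro} gives
\[
\int_{-\infty}^{\infty}V(x)A(x)\,dx=2\,\Real(\ol cb)
=2\,\Real\,\frac{M|b|^2-\delta b^2}{M^2-\delta^2}=m.
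\]
In particular $\|A\|_2^2=m$, and so $\|V-A\|_2^2=\|V\|_2^2-2m+m$.
\end{proof}

\begin{proposition}\label{square}
Let $\beta\neq0$. Then an extremal function exists, and every extremal function equals $V(z)^2$ for some $V\in\mathcal V$.
\end{proposition}

\begin{proof}
Since $A^2$ is admissible, there is a sequence of admissible functions whose integrals tend to $\kappa(\alpha,\beta,\delta)<\infty$. By \eqref{growth} and Montel's theorem, a subsequence converges locally uniformly to a function in $\B_\delta$. The limit is non-negative on $\R$ and takes the value $\beta$ at $\alpha$. By Fatou's lemma it is extremal.

Now let $F(z)$ be any extremal function, and suppose that it has a non-real zero $w$. Then $F(\ol w)=0$ as well, and $\alpha\notin\{w,\ol w\}$ because $\beta\neq0$. Put
\[
Q(z)=\frac{(z-\alpha)(z-\ol\alpha)}{(z-w)(z-\ol w)}.
\]
The product $QF$ is entire and vanishes at $\alpha$. It lies in $\B_\delta$, since $Q(z)\to1$ as $z\to\infty$. On the real line $Q$ is positive and bounded. Therefore, for small $\varepsilon>0$, the function $(1-\varepsilon Q)F$ is admissible and has a strictly smaller integral than $F$. This is a contradiction.

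So all zeros of $F$ are real, and they have even order because $F\geq0$ on $\R$. Hence $F=V^2$ for an entire function $V$, whose sign we choose so that $V(\alpha)=b$. As $V^2\geq0$ on $\R$, the function $V$ is real entire. As $|V|=|F|^{1/2}$, it lies in $\B_{\delta/2}\cap L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
If $\beta=0$, then $A=0$, $m=0$, and the zero function is plainly the only extremal function. If $\beta\neq0$, let $F=V^2$ be any extremal function, as in Proposition \ref{square}. Since $A^2$ is admissible, Lemma \ref{pyth} gives
\[
m=\|A\|_2^2\geq\kappa(\alpha,\beta,\delta)=\|V\|_2^2=m+\|V-A\|_2^2.
\]
Thus $\kappa(\alpha,\beta,\delta)=m$ and $F=A^2$. Properties (i)--(iii) can be read off from \eqref{value}, because $M$ does not depend on $\Real(\alpha)$ and becomes $M/r$ when $(\alpha,\delta)$ is replaced by $(r\alpha,\delta/r)$.
\end{proof}

\section{The cost of a prescribed zero \\ Proof of Theorem \ref{rhoThm}}\label{rhoSec}

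We prove three explicit inequalities, \eqref{low1}--\eqref{up}, which together give the theorem.

\begin{proof}[Proof of Theorem \ref{rhoThm} (lower bounds)]
Let $G(z)$ be any function allowed in the definition of $\rho(\alpha,I,\delta)$. Fix $x_0\in I$, put $d=|\alpha-x_0|$, and suppose first that $\delta\leq1/(2d)$. Since $G$ is real entire, the function
\[
H(z)=\frac{G(z)}{(z-\alpha)(z-\ol\alpha)}
\]
is entire, and $H(x_0)\geq d^{-2}$. On the circle $|z-x_0|=1/\delta$, each factor of the denominator has modulus at least $1/(2\delta)$, so $|H(z)|\leq8e^{2\pi}\delta^3\|G\|_1$ there by \eqref{growth}. The maximum principle now yields
\begin{equation}\label{low1}
\rho(\alpha,I,\delta)\geq\frac{1}{8e^{2\pi}d^2\delta^3}-L
\qquad\text{if }\delta\leq\frac1{2d}.
\end{equation}

For arbitrary $\delta$ we use the familiar Poisson summation argument (see \cite{V}). Put $n=\lceil L\delta\rceil$ and $\sigma=n/L$, so that $\delta\leq\sigma<\delta+L^{-1}$. The periodic function $\sum_{k\in\Z}G(x+k/\sigma)$ has Fourier coefficients $\sigma\hat G(j\sigma)$. These vanish for $j\neq0$, because $\hat G$ is continuous and supported in $[-\delta,\delta]$. The sum therefore equals $\sigma\|G\|_1$ almost everywhere. Since $G$ is non-negative and continuous on $\R$, it follows that
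\[
\sum_{k=0}^{n}G(x+k/\sigma)\leq\sigma\|G\|_1\qquad\text{for every }x\in\R.
\]
When $x$ is the left endpoint of $I$, each term is at least $1$. Hence $\|G\|_1\geq(n+1)/\sigma=L+\sigma^{-1}$, and
\begin{equation}\label{low2}
\rho(\alpha,I,\delta)\geq\frac1{\delta+L^{-1}}.
\end{equation}
This gives the lower bound as $\delta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rhoThm} (upper bounds)]
Let $C(z)$ be Selberg's majorant with $\delta/2$ in place of $\delta$, and let $F(z)$ be the extremal function for $\kappa(\alpha,-1,\delta/2)$. Put $t=\pi\delta y$. By \eqref{growth} and \eqref{value},
\[
0\leq F(x)\leq\delta\,\kappa(\alpha,-1,\delta/2)=\frac{4t}{\sinh t-t}\leq\frac{24}{t^2}
\qquad(x\in\R).
\]
Following \cite{K}, take $G=C(1+F)$. This function lies in $\B_\delta\cap L^1$, majorizes $\chi_I$, and vanishes at $\alpha$. Since $\|C\|_1=L+2/\delta$, we obtain
\begin{equation}\label{up}
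\rho(\alpha,I,\delta)\leq\frac2\delta+\frac{24}{(\pi\delta y)^2}\left(L+\frac2\delta\right).
\end{equation}
The right-hand side is $O(\delta^{-3})$ as $\delta\to0$ and $O(\delta^{-1})$ as $\delta\to\infty$.
\end{proof}

\section{Remarks}\label{remarksSec}

\subsection*{The form of the extremal function}
In \cite{K} the extremal function is written as $U(z)\ol{U(\ol z)}$, with $U(z)=\lambda_1K(\alpha,z)+\lambda_2K(\ol\alpha,z)$. For $\beta\neq0$, we put $A^2$ in this form by taking $U=(b/|b|)A$. This gives
\[
\lambda_1=\frac{\beta M-|\beta|\delta}{|\beta|^{1/2}(M^2-\delta^2)},
\qquad
\lambda_2=\frac{|\beta|M-\beta\delta}{|\beta|^{1/2}(M^2-\delta^2)}.
\]
When $|\beta|=1$, these are exactly the coefficients in the arXiv version of \cite{K}. They are stated there for all $\beta$, with $1$ in place of $|\beta|$, but should be read with the normalization $|\beta|=1$. For example, at $\beta=0$ they do not give the zero function.

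\subsection*{The dilation law}
The same version has $r\delta$ in place of $\delta/r$ in (ii). The substitution $F(z)\mapsto F(z/r)$ moves the interpolation point to $r\alpha$, multiplies the integral by $r$, and divides the bandwidth by $r$. So $\delta/r$ is the correct parameter, in agreement with \eqref{value}, which is part (iv) of Kelly's statement.

\begin{thebibliography}{10}

\bibitem{A}
N.~I. Achieser.
\newblock {\em Theory of approximation}.
\newblock Frederick Ungar, New York, 1956.

\bibitem{BCOS}
O.~F. Brevig, A.~Chirre, J.~Ortega-Cerd\`a, and K.~Seip.
\newblock Point evaluation in Paley--Wiener spaces.
\newblock {\em J. Anal. Math.}, 153, 2024. arXiv:2210.13922.

\bibitem{CCLM}
E.~Carneiro, V.~Chandee, F.~Littmann, and M.~B. Milinovich.
\newblock Hilbert spaces and the pair correlation of zeros of the Riemann zeta-function.
\newblock {\em J. Reine Angew. Math.}, 725, 2017. arXiv:1406.5462.

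\bibitem{CCM}
E.~Carneiro, A.~Chirre, and M.~B. Milinovich.
\newblock Hilbert spaces and low-lying zeros of $L$-functions.
\newblock {\em Adv. Math.}, 410, 2022. arXiv:2109.10844.

\bibitem{HB}
L.~H\"ormander and B.~Bernhardsson.
\newblock An extension of Bohr's inequality.
\newblock In {\em Boundary value problems for partial differential equations and applications}, pages 179--194. Masson, Paris, 1993.

\bibitem{K}
M.~Kelly.
\newblock A variation on Selberg's approximation problem.
\newblock {\em Mathematika}, 61, 2015. arXiv:1401.0904.

\bibitem{LS}
F.~Littmann and M.~Spanier.
\newblock Extremal functions with vanishing condition.
\newblock {\em Constr. Approx.}, 42, 2015. arXiv:1311.1157.

\bibitem{R}
W.~Rudin.
\newblock {\em Real and complex analysis}.
\newblock McGraw-Hill, New York, third edition, 1987.

\bibitem{Sel}
A.~Selberg.
\newblock {\em Collected papers. Vol. II}.
\newblock Springer-Verlag, Berlin, 1991.

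\bibitem{V}
J.~D. Vaaler.
\newblock Some extremal functions in Fourier analysis.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 12(2):183--216, 1985.

\end{thebibliography}
\end{document}
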